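\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\de}{\,\mathrm d}
\newcommand{\roll}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[3]

\title{Global stability of modulated rolls in the real Ginzburg-Landau equation across the Eckhaus band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eckhaus-stable rolls of the real Ginzburg-Landau equation are known to withstand bounded perturbations and bounded, slowly varying phase modulations. We allow the local wavenumber to wander slowly, but otherwise arbitrarily, through any compact part of the Eckhaus band. We prove that no phase slip occurs and that the nonlinear phase diffusion equation describes the solution uniformly in space and time. The result stops exactly at the edge of the band: the size of the smallest bounded perturbations that make the roll with wavenumber $q$ slip is of order $\sqrt{1-3q^2}$, and the rolls with $q^2=\frac13$ are unstable. For the amplitude system with an additional conservation law, we control nonlocalized perturbations for all times, rather than exponentially long times.
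\end{abstract}

\section{Introduction}

The real Ginzburg-Landau equation
\begin{equation}\label{GL}
\partial_tA=\partial_x^2A+A-A|A|^2,\qquad A(x,t)\in\C,\quad x\in\R,\quad t\ge0,
\end{equation}
has the stationary rolls $A_q(x)=\sqrt{1-q^2}\,\re^{\ri qx}$, $|q|<1$. In the Eckhaus band $q^2<\frac13$ they are stable against localized perturbations~\cite{CEE}. Hilder, de Rijk and Schneider removed the localization: a perturbation that is small in $C^2_{\mathrm{ub}}(\R)$ stays small in $L^\infty(\R)$ for all times~\cite[Theorem~1.1]{HRS}. De Rijk~\cite{dR} extended this to wave trains in reaction-diffusion systems and to perturbations in $C_{\mathrm{ub}}(\R)$. Alexopoulos and de Rijk~\cite{AdR} then admitted large phase modulations with small derivative. Their modulations must be bounded, which fixes the mean wavenumber, and they leave wavenumber offsets as an open question.

For~\eqref{GL}, solutions connecting two wavenumbers $q_\pm$ at $x=\pm\infty$ were studied in~\cite{BK,CE}, and by Gallay and Mielke~\cite{GM} for arbitrary $q_\pm$ in the band. These results need convergence to rolls at spatial infinity. General slow modulations
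\[
\roll[\Theta]=\sqrt{1-\Theta_x^2}\;\re^{\ri\Theta}
\]
are formally governed by the phase diffusion equation
\begin{equation}\label{PD}
\partial_t\Theta=a(\Theta_x)\,\Theta_{xx},\qquad a(k)=\frac{1-3k^2}{1-k^2},
\end{equation}
which Melbourne and Schneider~\cite{MS} justified on finite intervals of the slow time scale.

Our main result has no restriction on time, no condition at spatial infinity, and no smallness assumption on the oscillation of the wavenumber. We write $\|\cdot\|$ for the norm of $L^\infty(\R)$, and $C_b^\infty$ for the smooth functions that are bounded along with all their derivatives.

\begin{theorem}\label{thm:main}
Let $0<q_*<1/\sqrt3$. There are $M_0,\delta_0>0$, depending only on $q_*$, with the following property. Let $\delta\in(0,\delta_0)$, and let $\Theta_0\colon\R\to\R$ with $\Theta_0'\in C_b^\infty(\R)$ and $A_0\in L^\infty(\R,\C)$ satisfy
\begin{equation}\label{data}
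\|\Theta_0'\|\le q_*,\qquad \|\Theta_0''\|\le\delta,\qquad \|A_0-\roll[\Theta_0]\|\le\delta.
\end{equation}
Let $A$ and $\Theta$ solve~\eqref{GL} and~\eqref{PD} with initial data $A_0$ and $\Theta_0$. Then $A$ has no zeros in $\R\times(0,\infty)$, and
\begin{equation}\label{main1}
\|A(t)-\roll[\Theta(t)]\|\le M_0\delta\qquad\text{for all }t>0.
\end{equation}
Moreover, $A=\rho\,\re^{\ri\theta}$ with $\rho>0$ and a smooth phase $\theta$ such that, for $t\ge1$,
\begin{equation}\label{main2}
\begin{gathered}
\|\theta-\Theta\|\le M_0\delta,\qquad
\|\theta_x-\Theta_x\|+\big\|\rho-\sqrt{1-\Theta_x^2}\big\|\le\frac{M_0\delta}{\sqrt t},\\
\|\theta_{xx}\|+\|\rho_x\|\le\frac{M_0\delta}{\sqrt{1+\delta^2t}}.
\end{gathered}
\end{equation}
\end{theorem}

The choice $\Theta_0(x)=qx$ gives~\cite[Theorem~1.1]{HRS}. One may equally take $\Theta_0'(x)=p(\delta x)$ for any $p\in C_b^\infty(\R)$ with $|p|\le q_*$ and $|p'|\le1$. The bound~\eqref{main1} is optimal, as a constant phase shift of size $\delta$ shows.

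At the Eckhaus boundary $q^2=\frac13$ the rolls are still stable against small localized perturbations~\cite{GSWZ}, so one may ask whether $q_*=1/\sqrt3$ is admissible. It is not. Our second result determines, up to absolute constants, the size of the smallest perturbations that produce a \emph{phase slip}, by which we mean a zero of $A$ in $\R\times(0,\infty)$.

\begin{theorem}\label{thm:radius}
There are absolute constants $c_0,M_0>0$ such that the following holds. Let $|q|<1$ and $\mu=1-3q^2$, and let $A$ solve~\eqref{GL} with $A(0)=A_q+v_0$.
\begin{itemize}
\item[i.] If $\mu>0$ and $\|v_0\|\le c_0\sqrt\mu$, then $A$ has no phase slip and $\|A(t)-A_q\|\le M_0\|v_0\|$ for all $t\ge0$.
\item[ii.] If $\mu>0$, then some $v_0\in C_b^\infty$ with $\|v_0\|\le M_0\sqrt\mu$ produces a phase slip.
\item[iii.] If $\mu\le0$, then for every $m\in\mathbb N$ there are $v_0\in C_b^\infty$ of arbitrarily small $W^{m,\infty}$-norm that produce a phase slip.
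\end{itemize}
In particular, $A_q$ is stable against bounded perturbations if and only if $q^2<\frac13$.
\end{theorem}

\begin{remark}
The Eckhaus instability is known to be subcritical~\cite{TB}. Eckmann, Gallay and Wayne~\cite{EGW} proved that small periodic perturbations lead to phase slips when $q^2>\frac12$, and identified the final state. For ii.\ and iii.\ we adopt their strategy of lowering the energy and examining the possible limiting equilibria. The additional ingredient is an inequality for equilibria of arbitrary period, Lemma~\ref{lem:equi}.
\end{remark}

\subsection{Additional conservation law}

In the presence of a conserved quantity, \eqref{GL} is replaced by the modified Ginzburg-Landau system
\begin{equation}\label{mGL}
\partial_tA=\partial_x^2A+A+AB-A|A|^2,\qquad \partial_tB=D\partial_x^2B+\gamma\,\partial_x^2|A|^2,
\end{equation}
with $B(x,t)\in\R$, $D>0$ and $\gamma\in\R$. The roll $(A_q,0)$ is spectrally stable if
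\begin{equation}\label{spec}
q^2<\frac13,\qquad D+\gamma>\frac{2Dq^2}{1-q^2}.
\end{equation}
In~\cite[Theorem~3.1]{HRS}, nonlocalized perturbations of size $\varepsilon$ are controlled for $t\le\re^{\varepsilon_0/\varepsilon}-2$. The global results there require $q=0$ or $B(0)\in L^p(\R)$ with $p<\infty$. We show that neither is needed.

\begin{theorem}\label{thm:mod}
Assume~\eqref{spec}. There are $M_0,\varepsilon_0>0$ such that, for $\varepsilon\in(0,\varepsilon_0)$ and real data with $r_0\in C^2_{\mathrm{ub}}(\R)$, $\phi_0',B_0\in C^1_{\mathrm{ub}}(\R)$ and
\[
\|r_0\|_{W^{2,\infty}}+\|\phi_0'\|_{W^{1,\infty}}+\|B_0\|_{W^{1,\infty}}<\varepsilon,
\]
system~\eqref{mGL} has a global solution $(A_q\re^{r+\ri\phi},B)$ with $(r,\phi,B)(0)=(r_0,\phi_0,B_0)$. For all $t\ge0$,
\[
\|(r,\phi_x,B)\|\le M_0\varepsilon,\qquad
\|(r_x,r_{xx},\phi_{xx},B_x)\|\le\frac{M_0\varepsilon}{\sqrt{1+t}},\qquad
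\|\phi-\phi_0\|\le M_0\varepsilon\sqrt{1+t}.
\]
If $q\ne0$, $r_0=\phi_0=0$ and $B_0=\frac\varepsilon3\tanh x$, then $\|\phi(t)\|\ge\varepsilon\sqrt t/M_0$ for all large $t$.
\end{theorem}

Thus the growth rate of the phase is sharp for $q\neq0$. In the last example $\phi$ attains one of the values $\pm\pi$, so the bound $\|A(t)-A_q\|\lesssim\varepsilon$ of~\cite[Theorem~1.4]{HRS} is false without localization of $B_0$.

\begin{remark}
We do not determine how $\delta_0$ in Theorem~\ref{thm:main} depends on $q_*$. The proof uses the gauge symmetry of~\eqref{GL}, and it does not settle the question of~\cite{AdR} for general reaction-diffusion systems.
\end{remark}

\subsection{Outline of paper}

The method behind Theorem~\ref{thm:main} is explained in~\S\ref{sec:ideas}. The three theorems are proved in~\S\ref{sec:main}, \S\ref{sec:radius} and~\S\ref{sec:mod}. Appendix~\ref{app} contains the proofs of a linear gradient estimate and of the inequality for equilibria.

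\medskip\noindent
{\bf Notation.} We write $X\lesssim Y$ for $X\le CY$. Each section specifies what the constants $C,c>0$ may depend on. A function is \emph{regular} if it lies in $C_b^\infty(\R\times I)$ for every compact subinterval $I$ of its time interval.

We use two standard facts. First, for $A_0\in L^\infty$ equation~\eqref{GL} has a unique bounded mild solution. It is global, obeys $\|A(t)\|\le\max\{1,\|A_0\|\}$, and its derivatives are bounded for $t\ge t_0>0$ in terms of $t_0$ and $\|A_0\|$. Second, $\kappa_t=(a(\kappa)\kappa_x)_x$ with $\kappa(0)=\Theta_0'$ has a unique global regular solution with $|\kappa|\le q_*$. To see this, make $a$ uniformly positive outside $[-q_*,q_*]$ and use~\cite[Chapter~V, \S8]{LSU} and the maximum principle. The solution of~\eqref{PD} is $\Theta=\Theta_0+\int_0^ta(\kappa)\kappa_x\de\sigma$, and $\Theta_x=\kappa$.

\section{Illustration of main ideas}\label{sec:ideas}

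As long as $A$ has no zeros, write $A=\re^{r+\ri\theta}$ and $k=\theta_x$. Then
\begin{equation}\label{polar}
r_t=r_{xx}+r_x^2+1-k^2-\re^{2r},\qquad \theta_t=k_x+2kr_x.
\end{equation}
On rolls $r=h(k):=\frac12\log(1-k^2)$. With $s=r-h(k)$, $f=2ks_x$ and $\Phi(k)=\int_0^ka$, we obtain
\begin{equation}\label{forced}
\theta_t=\partial_x\Phi(k)+f,\qquad \partial_t\Phi(k)=a(k)\,\partial_x^2\Phi(k)+a(k)f_x.
\end{equation}

\subsection{Linear estimates}

Since $a(k)$ is not close to a constant, there is no single semigroup to perturb from. In one space dimension, however, the $L^\infty$-bounds of the heat equation hold for variable coefficients, regardless of how fast these vary.

\begin{lemma}\label{lem:grad}
Let $u,b,F$ be real and regular on $\R\times[t_0,t_1]$, with $0<\lambda\le b\le1$ and $u_t=bu_{xx}+F$. Then there is $C=C(\lambda)$ such that, for $t_0<t\le t_1$,
\begin{align}
\|u(t)\|&\le\|u(t_0)\|+\int_{t_0}^t\|F(\sigma)\|\de\sigma,\label{max}\\
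\|u_x(t)\|&\le\min\Big\{\|u_x(t_0)\|,\frac{C\|u(t_0)\|}{\sqrt{t-t_0}}\Big\}+C\int_{t_0}^t\frac{\|F(\sigma)\|}{\sqrt{t-\sigma}}\de\sigma.\label{grad}
\end{align}
\end{lemma}

This is an instance of Kruzhkov's doubling of variables~\cite{Kr}, in the form used by Andrews and Clutterbuck~\cite{AC}. A proof is given in Appendix~\ref{app}.

\subsection{Nonlinear estimates}

The following outline is made rigorous in~\S\ref{sec:main}. For $f=0$, Lemma~\ref{lem:grad} confines $k$ to its initial range and gives $\|k_x\|\lesssim g(t)$, where
\[
g(t)=(\delta^{-2}+t)^{-1/2}.
\]
We assume a bound of this type and use energy estimates on windows of length about $\sqrt t$ to show that each further derivative gains a factor $t^{-1/2}$. The variable $s$ is exponentially damped and is driven by second derivatives. Hence $f_x$ behaves like a fourth derivative and has size $g(t)t^{-3/2}$. Its time integral is $O(\delta)$, so by~\eqref{max} the wavenumber stays in the band. The identity
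\begin{equation}\label{int}
\int_0^t\frac{\de\sigma}{\sqrt{t-\sigma}\,(\sigma+\tau)^{3/2}}=\frac{2\sqrt t}{\sqrt\tau\,(t+\tau)}\le\frac2{\sqrt{\tau(t+\tau)}},\qquad\tau>0,
\end{equation}
then allows us to recover the assumed bound from~\eqref{grad}. As in~\cite{HRS}, all decay comes from smoothing.

\section{Analysis of modulated rolls}\label{sec:main}

\subsection{Short times}

\begin{lemma}\label{lem:short}
Assume~\eqref{data} with $q_*\le1/\sqrt3$ and $\delta$ below an absolute constant. Then, with absolute constants, $\|A(t)-\roll[\Theta_0]\|\lesssim\delta$ for $0<t\le1$, and $A(1)=\re^{r+\ri\theta}$ with
\[
\|\theta-\Theta_0\|+\|k-\Theta_0'\|+\|s\|_{W^{2,\infty}}+\sum_{j=1}^6\|\partial_x^j(r,k)\|\lesssim\delta.
\]
\end{lemma}

\begin{proof}
Fix $y\in\R$. The function $R_y(x)=\roll[\Theta_0](y)\,\re^{\ri\Theta_0'(y)(x-y)}$ is a stationary solution, and $z=A-R_y$ satisfies $|z(x,0)|\lesssim\delta(1+|x-y|^2)$. We have $z_t=z_{xx}+\mathcal Mz$ with a bounded real-linear coefficient $\mathcal M(x,t)$. Hence $|z(t)|\le\re^{Ct}\re^{t\partial_x^2}|z(0)|\lesssim\delta(1+|x-y|^2)$ for $t\le1$. Taking $x=y$ gives the first claim.

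The derivatives of $\mathcal M$ are bounded for $t\ge\frac12$, so interior parabolic estimates give $|\partial_x^jz(y,1)|\lesssim\delta$ for $j\le7$. The same bounds follow for $\log(A/R_y)=\log(1+z/R_y)$. Since $\log R_y$ is affine with slope $\ri\Theta_0'(y)$, the second claim holds with $\theta=\Theta_0+\operatorname{Arg}(A/\roll[\Theta_0])$.
\end{proof}

\subsection{Higher derivatives and the damped mode}

Fix $q_1\in(q_*,1/\sqrt3)$ and $\bar s>0$ with $(1-q_1^2)\re^{-2\bar s}>2q_1^2$. Put $U=(r,k)$, and let an integer subscript on $U,r,k,s$ denote the number of $x$-derivatives. Our bootstrap hypothesis is that $A$ has no zeros on $\R\times[1,T]$ and
\begin{equation}\label{H}
\|k(t)\|\le q_1,\qquad\|s(t)\|\le\bar s,\qquad\|U_1(t)\|\le Kg(t),\qquad 1\le t\le T.
\end{equation}
The first two bounds make the quadratic form
\begin{equation}\label{form}
(v,z)\mapsto v^2+4kvz+2\re^{2r}z^2
\end{equation}
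uniformly positive definite. For parameters $0<\eta\le1\le\tau$ define
\[
L(t)=\min\Big\{\sqrt{t+\tau},\ \frac{\eta}{Kg(t)}\Big\},\qquad \zeta(t)=Kg(t)L(t)\le\eta.
\]
In the rest of~\S\ref{sec:main}, constants depend only on $q_*$. In particular, they do not depend on $\eta,\tau,K$ until these have been fixed.

\begin{lemma}\label{lem:high}
There are $\eta\in(0,1]$ and $\tau_0\ge1$, depending only on $q_*$, such that the following holds. If $\tau\ge\tau_0$, $K\ge\tau^2$, $K\delta\sqrt{1+\tau}\le\eta$ and~\eqref{H} is satisfied, then on $[1,T]$
\[
\sum_{j=1}^4L^j\|U_j\|+\sum_{j=0}^2L^{j+2}\|s_j\|\lesssim\zeta.
\]
\end{lemma}

\begin{proof}
The assumptions give $L(1)=\sqrt{1+\tau}$, $0\le LL'\le\frac12$ almost everywhere, and $\tau\le\delta^{-2}$. The last inequality makes $\zeta$ nondecreasing. Also
\begin{equation}\label{init}
L(1)^5\delta\lesssim\zeta(1).
\end{equation}
For $y\in\R$ consider the weight $w=L/(L^2+(x-y)^2)$, which satisfies $|w_x|\le w/L$ and $|w_t|\le w/L^2$. Set $|v|_y^2=\int_\R v^2w\de x$ and $|v|_*=\sup_y|v|_y$. Then $|v|_*\lesssim\|v\|\lesssim|v|_*+L|v_x|_*$ by the Sobolev inequality on intervals of length $2L$. Define
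\[
X(t)=\sup_{[1,t]}\ \sum_{n=1}^5L^n|U_n|_*,
\]
so that $L^j\|U_j\|\lesssim X$ for $1\le j\le4$. By Lemma~\ref{lem:short} and~\eqref{init}, $X(1)\lesssim\zeta(1)$. We work on an interval where $X\le1$.

\emph{Step 1: the differentiated system.} For $1\le n\le5$, \eqref{polar} yields
\begin{align}
\partial_tk_n&=\partial_x\big(k_{n+1}+2kr_{n+1}+G_n^1\big),\label{kn}\\
\partial_tr_{n+1}&=\partial_x\big(r_{n+2}+2r_1r_{n+1}+G_n^2\big)-2\re^{2r}r_{n+1}-2kk_{n+1}+G_n^3.\label{rn}
\end{align}
Each $G_n^i$ is a sum, with bounded coefficients, of products of at least two components of $U_1,\dots,U_n$, of total order $n+1$ or $n+2$. At most one factor in a product has order $5$. Estimating a factor of highest order in $|\cdot|_*$ and the others in $L^\infty$ gives $|G_n^i|_*\lesssim L^{-n-1}X^2$.

\emph{Step 2: energy estimates.} Let
\[
E_n=|k_n|_y^2+|r_{n+1}|_y^2,\qquad D_n=|k_{n+1}|_y^2+|r_{n+1}|_y^2+|r_{n+2}|_y^2.
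\]
Multiply~\eqref{kn} by $k_nw$ and~\eqref{rn} by $r_{n+1}w$, and integrate by parts. The principal terms are
\[
-\int_\R\big(k_{n+1}^2+4kk_{n+1}r_{n+1}+2\re^{2r}r_{n+1}^2+r_{n+2}^2\big)w\de x\le-cD_n,
\]
by~\eqref{form}. Every other term contains $w_t$, $w_x$, $r_1$ or some $G^i_n$. Since $\|r_1\|\le1/L$, Young's inequality gives
\[
E_n'+cD_n\lesssim L^{-2}E_n+L^{-2n-2}X^4.
\]
Put $E=\sum_{n=1}^5\beta^nL^{2n}E_n$ and compute $E'+L^{-2}E$. For $n\ge2$, the terms $C\beta^nL^{2n-2}|k_n|_y^2$ are absorbed by $c\beta^{n-1}L^{2n-2}D_{n-1}$ if $\beta=\beta(q_*)$ is small. The terms $C\beta^nL^{2n-2}|r_{n+1}|_y^2$ are absorbed by $c\beta^nL^{2n}D_n$ if $\tau_0$ is large. Finally, $L|k_1|_y\lesssim\zeta$ by~\eqref{H}. Therefore
\[
E'+L^{-2}E\lesssim L^{-2}(\zeta^2+X^4).
\]
As $\zeta^2+X^4$ is nondecreasing and $E(1)\lesssim\zeta(1)^2$ by~\eqref{init}, we obtain $E\lesssim\zeta^2+X^4$.

This bound on $r_{n+1}$ is one power of $L$ too weak, so we use~\eqref{rn} again, on its own. For $1\le n\le4$ and $\tau_0$ large, the same computation shows that $F_n=L^{2n+2}|r_{n+1}|_y^2$ satisfies
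\[
F_n'+cF_n\lesssim L^{2n+2}|k_{n+1}|_y^2+X^4\lesssim\zeta^2+X^4.
\]
With~\eqref{init} this gives $F_n\lesssim\zeta^2+X^4$. All bounds are uniform in $y$, and $L|r_1|_*\lesssim\zeta$ by~\eqref{H}. Thus $X^2\le C(\zeta^2+X^4)$, where we may assume $C\ge1$ and $X(1)^2\le C\zeta(1)^2$. If $2C\eta<1$, continuity yields $X^2\le2C\zeta^2<1$ on all of $[1,T]$.

\emph{Step 3: the damped mode.} We have
\[
s_t=-(1-k^2)(\re^{2s}-1)+\mathcal N,\qquad \mathcal N=r_2+r_1^2-h'(k)\,(k_2+2k_1r_1+2kr_2),
\]
and $\|\partial_x^j\mathcal N\|\lesssim\zeta L^{-j-2}$ for $j\le2$ by Step~2. Let $j\le 2$ and suppose the claimed bound holds for all $s_i$ with $i<j$. Differentiating $j$ times gives $\partial_ts_j=-b_js_j+O(\zeta L^{-j-2})$ with $b_j\ge c$, because every additional term contains $\re^{2s}-1$ or some $s_i$ with $i<j$. For $\tau_0$ large, $(j+2)L'/L\le c/2$. So, at fixed $x$, the function $L^{j+2}s_j$ solves a uniformly damped linear ODE with forcing $O(\zeta)$. Its initial value is $O(\zeta(1))$ by~\eqref{init}, and hence it is $O(\zeta)$.
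\end{proof}

\subsection{Nonlinear iteration}

\begin{proposition}\label{prop:global}
Assume~\eqref{data} with $\delta$ sufficiently small. Then $A$ has no zeros for $t\geq 1$, and for all $t\ge1$
\[
\|k\|\le q_1,\qquad\|U_1\|+\sqrt t\,\|s\|+t\,\|s_x\|\lesssim g(t).
\]
\end{proposition}

\begin{proof}
Fix $\eta$ as in Lemma~\ref{lem:high}, and suppose that the assumptions of that lemma hold. Then
\begin{equation}\label{sf}
\|s\|\lesssim\frac{Kg}{L},\qquad\|s_x\|\lesssim\frac{Kg}{L^2},\qquad
\|f_x\|\lesssim\frac{Kg}{L^3}\lesssim\frac{K\delta}{(t+\tau)^{3/2}}+\frac{K^4\delta}{(t+\delta^{-2})^{3/2}}.
\end{equation}
Apply Lemma~\ref{lem:grad} to the second equation in~\eqref{forced}, with $t_0=1$ and $\lambda=a(q_1)$. By~\eqref{max}, Lemma~\ref{lem:short} and~\eqref{sf},
\begin{equation}\label{imp1}
\|\Phi(k)\|\le\Phi(q_*)+CK^4\delta,\qquad\|s\|\le CK\delta.
\end{equation}
Both $\min\{\delta,(t-1)^{-1/2}\}$ and $\delta(t+\tau)^{-1/2}$ are $O(g(t))$. Hence~\eqref{grad}, \eqref{int} and $r_x=h'(k)k_x+s_x$ give
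\begin{equation}\label{imp2}
\|U_1(t)\|\le C_1\big(1+K\tau^{-1/2}+K^4\delta^2\big)g(t),
\end{equation}
with $C_1=C_1(q_*)$. We may assume $\|U_1(1)\|\le C_1g(1)$.

Choose $\tau=\max\{\tau_0,16C_1^2\}$, then $K=\max\{\tau^2,4C_1\}$, and then $\delta$ small. The inequalities~\eqref{H} hold strictly at $t=1$. By~\eqref{imp1} and~\eqref{imp2} they hold strictly on $[1,T]$ whenever they hold there, since $\Phi$ is odd and strictly increasing on $[-q_1,q_1]$. They also keep $|A|$ away from zero. By continuity, \eqref{H} holds for every $T$. Now $K$ is fixed and $L\gtrsim\sqrt t$, so~\eqref{sf} gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The last bound in~\eqref{main2} is contained in Proposition~\ref{prop:global}. Lemma~\ref{lem:grad}, applied to $\Phi(\kappa)$, gives $\|\kappa_x(t)\|\lesssim g(t)$. For $t\le1$ this implies $\|\Theta(t)-\Theta_0\|\lesssim\delta$, and $\|\kappa(t)-\Theta_0'\|\lesssim\delta$ by interpolation. With Lemma~\ref{lem:short}, this proves~\eqref{main1} and the absence of zeros for $t\le1$.

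For $t\ge1$, the difference $d=\theta-\Theta$ is regular and $\|d(1)\|\lesssim\delta$. By~\eqref{forced},
\[
d_t=(bd_x)_x+(2ks)_x-2k_xs,\qquad b=\int_0^1a\big(\kappa+z(k-\kappa)\big)\de z\in[a(q_1),1].
\]
Let $Z$ be the regular solution of $Z_t=bZ_{xx}+2ks$ with $Z(1)=0$. By~\eqref{grad},
\[
\|Z_x(t)\|\lesssim\int_1^t\frac{\delta\de\sigma}{\sqrt{t-\sigma}\sqrt\sigma}\lesssim\delta.
\]
The function $v=d-Z_x$ solves $v_t=(bv_x)_x-2k_xs$, so the maximum principle gives
\[
\|v(t)\|\lesssim\delta+\int_0^\infty\frac{\de\sigma}{(\delta^{-2}+\sigma)\sqrt\sigma}=(1+\pi)\delta.
\]
Hence $\|d(t)\|\lesssim\delta$ for all $t\ge1$.

Next let $Y(t)=\sup_{1\le\sigma\le t}\sqrt\sigma\,\|d_x(\sigma)\|$. Interpolating between $d$ and $d_{xx}$ gives $Y(2)\lesssim\delta$. We write
\[
d_t=a(k)d_{xx}+F,\qquad F=(a(k)-a(\kappa))\kappa_x+f,\qquad\|F(t)\|\lesssim\frac{Y(t)+\delta}t.
\]
For $t\ge2$ and $0<\nu\le\frac12$, estimate~\eqref{grad} on $[(1-\nu)t,t]$ yields
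\[
\sqrt t\,\|d_x(t)\|\lesssim\nu^{-1/2}\delta+\nu^{1/2}\big(Y(t)+\delta\big).
\]
Fixing $\nu$ small, we obtain $Y(t)\lesssim\delta$. Since $\rho=\sqrt{1-k^2}\,\re^s$, the remaining bounds in~\eqref{main2} follow, and they imply~\eqref{main1}.
\end{proof}

\section{The stability threshold near the Eckhaus boundary}\label{sec:radius}

In this section constants are absolute, and $u_q=1-q^2$. From now on $r$ denotes the deviation from the roll, that is, $A=A_q\re^{r+\ri\phi}$. The vector $W=(r,\phi)$ solves $W_t=\mathcal LW+N$, where
\[
\mathcal L=\begin{pmatrix}\partial_x^2-2u_q&-2q\partial_x\\2q\partial_x&\partial_x^2\end{pmatrix},\qquad
N=\begin{pmatrix}r_x^2-\phi_x^2-u_q(\re^{2r}-1-2r)\\2r_x\phi_x\end{pmatrix}.
\]

\subsection{Semigroup estimates uniform in the wavenumber}

Let $0<\mu\le1$. We follow the scheme of~\cite{HRS}, replacing the diffusive length $\sqrt{1+t}$ by
\[
\Lambda(t)=(1+t)^{1/4}+\sqrt{\mu t}.
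\]
Splitting at $t=\mu^{-2}$ shows $\int_0^\infty\Lambda^{-3}\de t\le6\mu^{-1/2}$. Since $\Lambda$ is increasing and $\Lambda(t)\lesssim\Lambda(t/2)$, splitting at $t/2$ then gives
\begin{equation}\label{conv}
\int_0^t\Lambda(t-\sigma)^{-m}\Lambda(\sigma)^{-n}\de\sigma\lesssim\mu^{-1/2}\Lambda(t)^{3-m-n},\qquad0\le m,n\le3.
\end{equation}

\begin{lemma}\label{lem:semi}
Put $d_1=1$ and $d_2=0$. There is a decomposition $\re^{t\mathcal L}=S_c(t)+S_e(t)$ into convolution operators such that, for $j=0,1$, $i,l=1,2$ and $t>0$,
\[
\|\partial_x^jS_c^{il}(t)v\|\lesssim\Lambda(t)^{-j-d_i-d_l}\|v\|,\qquad
\|\partial_x^jS_e(t)v\|\lesssim(1+t^{-j/2})\re^{-ct}\|v\|.
\]
Here $S_c^{il}$ are the matrix entries of $S_c$.
\end{lemma}

\begin{proof}
The symbol of $\mathcal L$ is Hermitian. Its eigenvalues $\lambda_\pm(\xi)=-\xi^2-u_q\pm\sqrt{u_q^2+4q^2\xi^2}$ satisfy
\[
\lambda_+-\lambda_-\ge\tfrac43,\qquad \lambda_+\lambda_-=\xi^2(\xi^2+2\mu),\qquad 1+\xi^2\lesssim-\lambda_-\lesssim1+\xi^2.
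\]
The eigenprojections $P_\pm(\xi)$ are smooth, uniformly in $q$. The eigenvector for $\lambda_+(0)$ is $(0,1)^\top$, so $P_+^{il}$ is $\xi^{d_i+d_l}$ times a smooth function. Let $\chi$ be a smooth even cut-off supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $S_c(t)$ have the symbol $\chi\re^{t\lambda_+}P_+$. We use the Carlson-Beurling inequality: a Fourier multiplier $m$ has norm $\lesssim\|m\|_{L^2}^{1/2}\|m'\|_{L^2}^{1/2}$ on $L^\infty$.

For $|\xi|\le1$,
\[
-t\lambda_+\gtrsim t(\mu\xi^2+\xi^4)\ge\Lambda|\xi|-3,\qquad t|\lambda_+'|\lesssim\Lambda\big(\Lambda|\xi|+\Lambda^3|\xi|^3\big).
\]
With $n=j+d_i+d_l$, the symbol $m$ of $\partial_x^jS_c^{il}$ therefore obeys $|m|\lesssim|\xi|^n\re^{-c\Lambda|\xi|}$ and $|m'|\lesssim(n|\xi|^{n-1}+\Lambda|\xi|^n)\re^{-c\Lambda|\xi|}$. This gives the first bound.

For $t\ge1$, the symbol $(\ri\xi)^j\big((1-\chi)\re^{t\lambda_+}P_++\re^{t\lambda_-}P_-\big)$ of $\partial_x^jS_e$ and its derivative are $O(\re^{-ct-c\xi^2})$, which gives the second bound. For $t\le1$ it follows from $S_e=\re^{t\mathcal L}-S_c$, because $\mathcal L$ differs from $\partial_x^2$ by lower-order terms with bounded coefficients.
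\end{proof}

\subsection{Proof of Theorem~\ref{thm:radius}}

\begin{proof}[Proof of assertion i]
Let $\varepsilon=\|v_0\|>0$. Lemma~\ref{lem:short} with $\Theta_0=qx$ covers $t\le1$ and gives $\|W(1)\|_{W^{1,\infty}}\lesssim\varepsilon$. Shift time by $1$ and set
\[
\eta(t)=\sup_{0\le\sigma\le t}\ \sum_{i=1}^2\sum_{j=0}^1\Lambda(\sigma)^{j+d_i}\|\partial_x^jW_i(\sigma)\|.
\]
While $\eta\le1$, the components of $N$ satisfy $\|N_l\|\lesssim\eta^2\Lambda^{d_l-3}$. Consider the nonlinear terms in the Duhamel formula for $\partial_x^jW_i$. By~\eqref{conv} with $m=j+d_i+d_l$ and $n=3-d_l$, the operator $S_c$ contributes $O(\mu^{-1/2}\eta^2\Lambda^{-j-d_i})$. The operator $S_e$ contributes $O(\eta^2\Lambda^{-2})$. The linear term is $O(\varepsilon\Lambda^{-j-d_i})$, since $S_e$ commutes with $\partial_x$. So $\eta\le C(\varepsilon+\mu^{-1/2}\eta^2)$. If $\varepsilon\le c_0\sqrt\mu$ with $c_0$ small, continuity gives $\eta\le2C\varepsilon$ for all times.
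\end{proof}

\begin{proof}[Proof of assertions ii and iii]
If $\mu>18^{-2}$, take $v_0=-A_q$. Otherwise we may assume $q\ge\frac12$, by complex conjugation. Let $0<\varepsilon\le u_q/12$ satisfy $\mu\le\varepsilon^2$. For ii.\ we take $\varepsilon=\sqrt\mu$, and for iii.\ we let $\varepsilon$ be arbitrarily small. Put
\[
A_0=\roll[\Theta_0],\qquad\Theta_0(x)=qx+K\varepsilon\big(\sin\varepsilon x+\tfrac12\sin2\varepsilon x\big),\qquad K=\frac9{u_q}.
\]
Then $\psi=\Theta_0'-q=K\varepsilon^2(\cos\varepsilon x+\cos2\varepsilon x)$ satisfies $|\psi|\le u_q/8$, so that $1-(\Theta_0')^2\ge u_q/2$. The perturbation $v_0=A_0-A_q$ has the required size in both cases.

\emph{Step 1: the energy lies below that of the roll.} Let $\av{\cdot}$ denote the mean over the period $p=2\pi/\varepsilon$, and let $\mathcal E(A)=\av{\frac12|A_x|^2+\frac14(1-|A|^2)^2}$. Since $\av\psi=0$,
\begin{align*}
\mathcal E(A_0)-\mathcal E(A_q)&=\Big\langle\frac{(q+\psi)^2\psi_x^2}{2(1-(q+\psi)^2)}+\frac\mu2\psi^2-q\psi^3-\frac14\psi^4\Big\rangle\\
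&\le K^2\varepsilon^6\Big(\frac5{2u_q}+\frac12-\frac{3K}8\Big)<0.
\end{align*}

\emph{Step 2: the limiting equilibrium.} Suppose that $A$ never vanishes. By uniqueness, $A(x+p,t)=\re^{\ri qp}A(x,t)$. By continuity in $t$, the phase of $A(t)$ increases by exactly $qp$ over each period. We have $\frac{\mathrm d}{\mathrm dt}\mathcal E(A)=-\av{|A_t|^2}$, and $A(t)$ is bounded in $C^3$. So along some sequence $t_n\to\infty$ the solution converges in $C^2$ to an equilibrium $A_\infty$ with $\mathcal E(A_\infty)<\mathcal E(A_q)$. Let $u=|A_\infty|^2$. The stationary equation gives
\begin{equation}\label{virial}
\av{|A_\infty'|^2}=\av u-\av{u^2},
\end{equation}
whence $\mathcal E(A_\infty)=\frac14(1-\av{u^2})$. Likewise $\mathcal E(A_q)=\frac14(1-u_q^2)$, and so
\begin{equation}\label{contra}
\av{u^2}^{1/2}>1-q^2.
\end{equation}
If $A_\infty$ has no zeros, its mean wavenumber is $q$, and~\eqref{contra} contradicts Lemma~\ref{lem:equi}.

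Suppose that $A_\infty$ has a zero. By~\eqref{contra} it does not vanish identically. By ODE uniqueness, $A_\infty=\re^{\ri\beta}v$ with $\beta$ constant and $v$ real, the zeros of $v$ are simple, and $v$ is odd about each of them. Hence they are equally spaced, at distance $\ell$ say.

Take an interval of length $mp$, $m\in\mathbb N$, whose endpoints are not zeros of $v$. For large $n$, the function $\operatorname{Re}(\re^{-\ri\beta}A(t_n))$ has exactly $mp/\ell$ zeros in it. It also has at least $mqp/\pi-1$ zeros, because the phase increases by $mqp$. Letting $m\to\infty$ gives $q\le\pi/\ell$. Wirtinger's inequality and~\eqref{virial} now yield $\av u-\av{u^2}\ge q^2\av u$. Thus $\av{u^2}\le(1-q^2)\av{u^2}^{1/2}$, again contradicting~\eqref{contra}.
\end{proof}

\section{Analysis in the modified Ginzburg-Landau system}\label{sec:mod}

In this section constants depend on $q,D,\gamma$, which satisfy~\eqref{spec}. The time restriction in~\cite{HRS} comes from a logarithm in the estimate of first derivatives. We avoid it as in Schauder theory, by also propagating a H\"older seminorm.

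\subsection{Perturbation equation and linear estimates}

We recall the setting of~\cite[\S\S3.2--3.5]{HRS}. With $\psi=\phi_x$, the vector $V=(r,\psi,B)$ solves $V_t=\mathcal LV+N_1+\partial_xN_2$, where now
\[
\mathcal L=\begin{pmatrix}\partial_x^2-2u_q&-2q&1\\2q\partial_x^2&\partial_x^2&0\\2\gamma u_q\partial_x^2&0&D\partial_x^2\end{pmatrix},\quad
N_1=\begin{pmatrix}n_1\\0\\0\end{pmatrix},\quad
N_2=\begin{pmatrix}0\\2\psi r_x\\2\gamma u_q(\re^{2r}-1)r_x\end{pmatrix},
\]
and $n_1=r_x^2-\psi^2-u_q(\re^{2r}-1-2r)$. The phase is recovered from
\begin{equation}\label{phase}
\phi_t=\psi_x+2qr_x+2r_x\psi.
\end{equation}
The unknowns $(r,r_x,\psi,B)$ solve a closed semilinear parabolic system. So there is a local solution, regular for $t>0$, which continues as long as their $W^{1,\infty}$-norm is bounded. For small $\varepsilon$ this norm is $O(\varepsilon)$ on $[0,1]$, and $\|V(1)\|_{W^{3,\infty}}\lesssim\varepsilon$ by parabolic smoothing.

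By~\cite[Lemmas~3.11 and~3.12]{HRS}, $\re^{t\mathcal L}=S_c(t)+S_e(t)$ with convolution operators that satisfy, for $n\ge0$ and $j=0,1$,
\begin{equation}\label{HRSlin}
\begin{gathered}
\|\partial_x^nS_c(t)v\|\lesssim(1+t)^{-\frac n2}\|v\|,\qquad
\|\partial_x^nS_c(t)(v_1,0,0)^\top\|\lesssim(1+t)^{-\frac{n+1}2}\|\partial_xv_1\|,\\
\|\partial_x^jS_e(t)v\|\lesssim(1+t^{-j/2})\re^{-ct}\|v\|.
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mod}}

\begin{proof}
In Steps 1--3 we shift time by $1$. Let $\Delta_zv=v(\cdot+z)-v$ and
\[
[v]=\sup_{z\ne0}|z|^{-1/2}\|\Delta_zv\|,\qquad|v|_t=\|v\|+(1+t)^{1/4}[v].
\]
Then $[v]\lesssim\|v\|^{1/2}\|v_x\|^{1/2}$ and $|v\tilde v|_t\le|v|_t|\tilde v|_t$. Put $\eta=\eta_1+\eta_2$, where
\[
\eta_1(t)=\sup_{\sigma\le t}\big(\|V(\sigma)\|+\sqrt{1+\sigma}\,|V_x(\sigma)|_\sigma\big),\qquad
\eta_2(t)=\sup_{\sigma\le t}\sqrt{1+\sigma}\,|r_{xx}(\sigma)|_\sigma.
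\]
Suppose $\eta=\eta(t)\le1$. At time $\sigma\le t$ we have $|V|_\sigma\lesssim\eta$, and hence
\begin{equation}\label{nonl}
\|N_1\|\lesssim\eta^2,\qquad|\partial_xN_1|_\sigma+|N_2|_\sigma+|\partial_xN_2|_\sigma\lesssim\frac{\eta^2}{\sqrt{1+\sigma}}.
\end{equation}

\emph{Step 1: the diffusive part.} Let $\tau=t-\sigma$ and $\Gamma=S_c(\tau)(N_1+\partial_xN_2)(\sigma)$. By~\eqref{HRSlin} and~\eqref{nonl}, $\|\Gamma\|\lesssim\eta^2(1+\tau)^{-1/2}(1+\sigma)^{-1/2}$, so $\|\int_0^t\Gamma\de\sigma\|\lesssim\eta^2$.

Let $v^\sharp$ be the mollification of $v$ at scale $\ell=\sqrt{1+\tau}$. Then $\|v-v^\sharp\|\lesssim\ell^{1/2}[v]$ and $\|\partial_xv^\sharp\|\lesssim\ell^{-1/2}[v]$. Split $N_i=(N_i-N_i^\sharp)+N_i^\sharp$, and move one derivative from $S_c$ onto $N_i^\sharp$. For $n=1,2$, \eqref{HRSlin} then gives
\begin{equation}\label{Gamma}
\|\partial_x^n\Gamma\|\lesssim\ell^{-n-\frac12}\big([\partial_xN_1]+[N_2]\big)\lesssim\eta^2(1+\tau)^{-\frac n2-\frac14}(1+\sigma)^{-\frac34}.
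\end{equation}
The case $n=1$ yields $\|\int_0^t\partial_x\Gamma\de\sigma\|\lesssim\eta^2(1+t)^{-1/2}$. Interpolating the two cases gives
\[
\int_0^{t/2}[\partial_x\Gamma]\de\sigma\lesssim\frac{\eta^2}{1+t}\int_0^{t/2}(1+\sigma)^{-\frac34}\de\sigma\lesssim\eta^2(1+t)^{-\frac34}.
\]
On the other half of the interval we fix $z$ before integrating:
\[
\int_{t/2}^t\|\Delta_z\partial_x\Gamma\|\de\sigma\lesssim\frac{\eta^2}{(1+t)^{3/4}}\int_0^\infty\min\{\tau^{-\frac34},|z|\tau^{-\frac54}\}\de\tau\lesssim\frac{\eta^2|z|^{1/2}}{(1+t)^{3/4}}.
\]
Altogether $|\int_0^t\partial_x\Gamma\de\sigma|_t\lesssim\eta^2(1+t)^{-1/2}$.

\emph{Step 2: the damped and linear parts.} By~\eqref{nonl}, $V_e=\int_0^tS_e(\tau)(N_1+\partial_xN_2)(\sigma)\de\sigma$ satisfies $\|V_e\|\lesssim\eta^2$. The operator $S_e$ commutes with $\partial_x$ and $\Delta_z$, and $|v|_t\le(1+\tau)^{1/4}|v|_\sigma$. Therefore
\[
|\partial_xV_e|_t\lesssim\int_0^t(1+\tau^{-\frac12})(1+\tau)^{\frac14}\re^{-c\tau}\frac{\eta^2}{\sqrt{1+\sigma}}\de\sigma\lesssim\frac{\eta^2}{\sqrt{1+t}}.
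\]
By~\eqref{HRSlin} and interpolation, $\re^{t\mathcal L}V(0)$ contributes $O(\varepsilon)$ to $\eta_1$. Hence $\eta_1\lesssim\varepsilon+\eta^2$.

\emph{Step 3: closing the iteration.} With $\mathcal L_0=\partial_x^2-2u_q$,
\[
r_{xx}(t)=\re^{t\mathcal L_0}r_{xx}(0)+\int_0^t\partial_x\re^{\tau\mathcal L_0}\,\partial_x(B-2q\psi+n_1)(\sigma)\de\sigma.
\]
Arguing as in Step~2 gives $\eta_2\lesssim\varepsilon+\eta_1+\eta^2$. So $\eta\lesssim\varepsilon+\eta^2$. By continuity, $\eta\lesssim\varepsilon$ on the whole interval of existence, which is therefore $[0,\infty)$. Integrating~\eqref{phase} gives the upper bound on $\phi-\phi_0$.

\emph{Step 4: growth of the phase.} Take the special data, in the original time variable. Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. For $K,T\ge1$ put
\[
R=K\sqrt T,\qquad \chi_R=\chi(\cdot/R),\qquad I(v)=\int_\R v\chi_R'\de x.
\]
We let $T\to\infty$ with $K$ and $\varepsilon$ fixed. The $O$-constants below are independent of $K,\varepsilon,T$.

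We have $I(B_0)\to-\frac23\varepsilon$, and the $B$-equation gives $\frac{\mathrm d}{\mathrm dt}I(B)=O(\varepsilon R^{-2})$. On $[0,T]$ also $I(\psi)=-\int\phi\chi_R''\de x=O(\varepsilon/K)$. Testing $r_t=r_{xx}-2u_qr-2q\psi+B+O(\varepsilon^2)$ with $\chi_R'$ therefore gives
\[
2u_q\int_0^TI(r)\de t=-\tfrac23\varepsilon T+O\big(\varepsilon T/K+\varepsilon^2T\big)+o(T).
\]
Testing~\eqref{phase} with $\chi_R$ and using $\|r_x\psi\|\lesssim\varepsilon^2(1+t)^{-1/2}$, we find
\[
\int_\R\phi(T)\chi_R\de x=\frac{2q}{3u_q}\varepsilon T+O\big(\varepsilon T/K+K\varepsilon^2T\big)+o(T).
\]
Fix $K$ large and then $\varepsilon_0$ small. Since $\|\chi_R\|_{L^1}\lesssim K\sqrt T$, we conclude that $\|\phi(T)\|\gtrsim\varepsilon\sqrt T$ for all large $T$.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
Estimate~\eqref{max} is the maximum principle. For~\eqref{grad} take $t_0=0$ and let $E(z,t)=\operatorname{erf}(z/\sqrt{8\lambda t})$. On $z>0$ this function is concave in $z$, solves $E_t=2\lambda E_{zz}$, tends to $1$ as $t\downarrow0$, and obeys $0\le E\le z/\sqrt{2\pi\lambda t}$. Let $\omega_0$ be either $z\|u_x(0)\|$ or $2\|u(0)\|E(z,t)$, and put
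\[
\omega(z,t)=\omega_0+2\int_0^t\|F(\sigma)\|E(z,t-\sigma)\de\sigma.
\]
Then $\omega_{zz}\le0$ and $\omega_t=2\lambda\omega_{zz}+2\|F\|$. On $\{x>y\}$, the function $v=u(x,t)-u(y,t)-\omega(x-y,t)$ satisfies
\[
v_t-b(x,t)v_{xx}-b(y,t)v_{yy}\le\big(b(x,t)+b(y,t)-2\lambda\big)\omega_{zz}\le0.
\]
It is bounded above and has nonpositive upper limits on $\{t=0\}\cup\{x=y\}$. By the maximum principle, $v\le0$. Apply this to $\pm u$, divide by $x-y$, and let $x\downarrow y$.
\end{proof}

The last lemma says that a roll has the least energy among the nonvanishing equilibria with periodic modulus and the same mean wavenumber. Brackets denote means over a period.

\begin{lemma}\label{lem:equi}
Let $A$ be a stationary solution of~\eqref{GL} without zeros such that $u=|A|^2$ is periodic and $q=\av{(\arg A)'}>0$. Then $\av{u^2}^{1/2}\le1-q^2$.
\end{lemma}

\begin{proof}
If $u$ is constant, then $u=1-q^2$, so assume that it is not. The quantity $J=u\,(\arg A)'$ is a positive constant, and a second first integral gives
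\[
(u')^2=P(u):=2\big(u^3-2\lambda u^2+eu-2J^2\big)=2\prod_{i=1}^3(u-u_i),\qquad u''=\tfrac12P'(u),
\]
with $\lambda=1$, a constant $e$, and $0<u_1=\min u<u_2=\max u<u_3$. Thus $u=u_1+(u_2-u_1)\operatorname{sn}^2$, with a shifted and rescaled argument. By Jacobi's Fourier series for $\operatorname{sn}^2$~\cite[(22.11.13)]{DLMF}, a translate of $w=u-\av u$ is a cosine series with negative coefficients. Consequently $\av{w^3}\le0$.

For $y\ge0$, replace $u$ by $u+y$ and $u_i$ by $u_i+y$, keeping the notation. The displayed equations persist with
\[
\lambda=1+\tfrac32y,\qquad e=u_1u_2+u_1u_3+u_2u_3,\qquad J=\sqrt{u_1u_2u_3/2},
\]
and $w$ is unchanged. Consider the following functions of $y$:
\[
M=\av u,\qquad N=\av{u^2}^{1/2},\qquad z=N/M\ge1,\qquad Q=J\av{u^{-1}}.
\]
Since $Q(0)=q$, it suffices to show $Q\le\sqrt{\lambda-N}$.

At $y=0$ we have $M-N^2=\av{|A'|^2}>0$, so $N<1$. Moreover $\frac{\mathrm d}{\mathrm dy}(\lambda-N)=\frac32-\frac1z>0$, and hence $\lambda>N$ for all $y$. The identity $\av{(\log u)''}=0$ reads $M=e\av{u^{-1}}-4J^2\av{u^{-2}}$. Using $\mathrm dJ/\mathrm dy=e/(4J)$, we obtain
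\begin{equation}\label{derivs}
\frac{\mathrm dQ}{\mathrm dy}=\frac M{4J},\qquad\frac{\mathrm d}{\mathrm dy}\sqrt{\lambda-N}=\frac{3-2/z}{4\sqrt{\lambda-N}}.
\end{equation}

To compare these derivatives, expand $P(M+w)=P_0+P_1w+P_2w^2+2w^3$, where $P_2=6M-4\lambda$. Let $S=\av{w^2}=M^2(z^2-1)$. From $\av{w''}=0$ we get $P_1=-6S$. From $\av{(w')^2+ww''}=0$ we get $P_0=-2P_2S-5\av{w^3}\ge-2P_2S$. Evaluating the expansion at $w=-M$, where $P=-4J^2$, yields
\begin{align*}
J^2&\le\lambda(M^2-2S)-M^3+\tfrac32MS\\
&=M^2(\lambda-N)(3-2z^2)-M^3(z-1)^2\big(2z+\tfrac52\big).
\end{align*}
For $z\ge1$,
\[
3-2z^2\le1-4(z-1)\le1-4(1-1/z)\le(3-2/z)^{-2}.
\]
Hence $J\,(3-2/z)\le M\sqrt{\lambda-N}$. By~\eqref{derivs}, $\sqrt{\lambda-N}-Q$ is nonincreasing in $y$. As $y\to\infty$, both $\sqrt{\lambda-N}$ and $Q$ equal $\sqrt{y/2}+O(y^{-1/2})$. Their difference therefore tends to zero, and so it is nonnegative at $y=0$.
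\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AdR} J.~Alexopoulos and B.~de Rijk. Nonlinear dynamics of reaction-diffusion wave trains under large and fully nonlocalized modulations. arXiv:2508.08637, 2025.

\bibitem{AC} B.~Andrews and J.~Clutterbuck. Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable. \emph{J. Differential Equations} 246 (2009), 4268--4283.

\bibitem{BK} J.~Bricmont and A.~Kupiainen. Renormalization group and the Ginzburg-Landau equation. \emph{Comm. Math. Phys.} 150 (1992), 193--208.

\bibitem{CE} P.~Collet and J.-P.~Eckmann. Solutions without phase-slip for the Ginsburg-Landau equation. \emph{Comm. Math. Phys.} 145 (1992), 345--356.

\bibitem{CEE} P.~Collet, J.-P.~Eckmann and H.~Epstein. Diffusive repair for the Ginzburg-Landau equation. \emph{Helv. Phys. Acta} 65 (1992), 56--92.

\bibitem{dR} B.~de Rijk. Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\mathrm{ub}}$-perturbations. \emph{Arch. Ration. Mech. Anal.} 248 (2024). arXiv:2205.04272.

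\bibitem{EGW} J.-P.~Eckmann, Th.~Gallay and C.~E.~Wayne. Phase slips and the Eckhaus instability. \emph{Nonlinearity} 8 (1995), 943--961.

\bibitem{GM} Th.~Gallay and A.~Mielke. Diffusive mixing of stable states in the Ginzburg-Landau equation. \emph{Comm. Math. Phys.} 199 (1998), 71--97.

\bibitem{GSWZ} J.~Guillod, G.~Schneider, P.~Wittwer and D.~Zimmermann. Nonlinear stability at the Eckhaus boundary. \emph{SIAM J. Math. Anal.} 50 (2018), 4699--4720.

\bibitem{HRS} B.~Hilder, B.~de Rijk and G.~Schneider. Nonlinear stability of periodic roll solutions in the real Ginzburg-Landau equation against $C^m_{\mathrm{ub}}$-perturbations. \emph{Comm. Math. Phys.} 400 (2023), 277--314. Numbering as in arXiv:2201.12156.

\bibitem{Kr} S.~N.~Kruzhkov. Nonlinear parabolic equations with two independent variables. \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 329--346.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

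\bibitem{MS} I.~Melbourne and G.~Schneider. Phase dynamics in the real Ginzburg-Landau equation. \emph{Math. Nachr.} 263/264 (2004), 171--180.

\bibitem{DLMF} F.~W.~J.~Olver et al., editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{TB} L.~S.~Tuckerman and D.~Barkley. Bifurcation analysis of the Eckhaus instability. \emph{Physica D} 46 (1990), 57--86.

\end{thebibliography}
\end{document}
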